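\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{K\stackrel{n}{\longrightarrow}K'}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Knot adjacency and winding numbers]{Knot adjacency, winding numbers and hyperbolic pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot $K$ is $n$-adjacent to a knot $K'$ if it has $n$ disjoint generalized crossing changes, every non-empty set of which turns it into $K'$. Kalfagianni and Lin proved that, for non-isotopic knots, $n$ is bounded in terms of $K$ and $K'$. We give a short proof of their theorem, with an explicit bound. In place of their induction on essential tori we use one observation: a crossing circle has linking number zero with the knot, and this singles out a hyperbolic piece of the link exterior. Twisting moves a slope on a cusp of that piece, and the knot $K'$ bounds the length of the slope.

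\medskip
\noindent{\it AMS classification numbers:} 57K10, 57K30, 57K32.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot. An embedded disc whose interior meets $K$ transversely in two points of opposite sign, and whose boundary misses $K$, is a {\it crossing disc}. Its boundary is a {\it crossing circle}. For any unknot $c$ disjoint from $K$ and any integer $s$, surgery on $c$ with slope $1/s$ carries $K$ to a knot $K_s\subset S^3$. Equivalently, $K_s$ is obtained by making $s$ full twists along a disc bounded by $c$. When $c$ is a crossing circle, this is a {\it generalized crossing change} of order $s$.

An {\it $n$-collection} for $K$ consists of $n\geq 1$ disjoint crossing discs $D_1,\dots,D_n$ together with non-zero integers $q_1,\dots,q_n$. Put $L_j:=\partial D_j$. For $I\subset\{1,\dots,n\}$, let $K(I)$ be the knot obtained by $1/q_j$-surgery on $L_j$ for all $j\in I$.

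\begin{defi}
The knot $K$ is {\it $n$-adjacent} to $K'$, written $\ad$, if it has an $n$-collection such that $K(I)$ is isotopic to $K'$ for all $I\neq\emptyset$.
\end{defi}

Let $g(K)$ denote the genus of $K$. Our purpose is to prove the main theorem of Kalfagianni and Lin \cite[Theorem 1.2]{KL}, in the following form.

\begin{theo}\label{theo:main}
Let $K$ and $K'$ be non-isotopic knots, and let $g:=\max\{g(K),g(K')\}$. If $\ad$, then
$$n\ \leq\ C(K,K'):=(6g-3)\,\bigl(b(K')+1\bigr),$$
where the number $b(K')$ depends only on $K'$.
\end{theo}

The number $b(K')$ is read off from the hyperbolic pieces of the exterior of $K'$ (Definition \ref{defi:b}). If there are none, as for torus knots, then $b(K')=62$. On the way we recover the sharper bound that holds when the genus drops.

\begin{theo}[{\cite[Theorem 1.3]{KL}}]\label{theo:lower}
If $\ad$ and $g(K)>g(K')$, then $n\leq 6g(K)-3$.
\end{theo}

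The first bound of this kind is due to Howards and Luecke \cite{HL}, who treated ordinary crossing changes with $K'$ trivial.

A crossing circle is {\it nugatory} if it bounds a disc disjoint from $K$. By \cite[Corollary 1.4]{KL}, this holds as soon as all the knots $K_s$ are isotopic to $K$. Our argument shows that one large value of $s$ is enough, with a threshold that does not depend on the circle.

\begin{corol}\label{corol:nug}
A crossing circle of $K$ is nugatory if and only if $K_s$ is isotopic to $K$ for some $s$ with $|s|>b(K)$.
\end{corol}

Theorem \ref{theo:main} implies that if $\ad$ for every $n$, then $K$ and $K'$ are isotopic. As explained in \cite{KL}, this is a special case of Vassiliev's conjecture that finite type invariants distinguish knots. See \cite{CDS} for recent work that uses the theorem. We know of no earlier proof other than the original one.

We now outline the paper and compare it with \cite{KL}. Sections 2 and 3 reduce the problem to twisting along a single circle. A theorem of Gabai \cite{Ga} provides a Seifert surface of genus at most $g$ that misses all the $L_j$, and the crossing discs meet it in arcs, many of which are parallel. This reduction is the one in \cite{HL} and \cite{KL}, and the use of Gabai's work for crossing changes goes back to Scharlemann and Thompson \cite{ST}. We prove the reduction in full, shortening it by an extremal choice that avoids all discussion of tori and of irreducibility after filling.

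The main simplification is in Section 4. There one must bound the number of twists along a circle $c$ that yield $K'$, {\it independently of $c$}. For a fixed circle, finiteness goes back to Kouno, Motegi and Shibuya \cite{KMS}; see also \cite{KLMWZ}. The uniform bound takes up the largest part of \cite{KL}. It is obtained there by induction on the number of essential tori, with separate arguments for composite knots, for tori created by filling, for Seifert fibered and hyperbolic exteriors, and for satellites. Those arguments use theorems of Torisu, Gordon, McCullough, and Cooper and Lackenby.

We instead follow the tori of the torus decomposition from $c$ towards $K$, and stop at the first step with winding number zero. The piece crossed in that step is hyperbolic, and it is the only piece we need to examine. No induction is required, and the theorems of Torisu, Gordon and McCullough are not used. We conclude with the familiar principle that a long filling creates a short geodesic (compare \cite{BHW, CL, FPS}), in the uniform version due to Hodgson and Kerckhoff \cite{HK}. That version serves only to make $b(K')$ explicit, since the theorem of Cooper and Lackenby used in \cite{KL} would also suffice (Remark \ref{rem:CL}). Section 5 contains the proof of Corollary \ref{corol:nug}.

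We work in the smooth category, and $\eta(\cdot)$ denotes a closed tubular neighborhood. The proofs apply equally to oriented and to unoriented knots.

\section{Seifert surfaces and crossing links}

Let $\Lambda$ be a link disjoint from $K$, each of whose components has linking number zero with $K$. Then $K$ has Seifert surfaces disjoint from $\Lambda$, and we write $g(K,\Lambda)$ for their least genus. In this section we prove the following.

\begin{theo}\label{theo:genus}
For every $n$-collection for $K$,
$$g(K,L_1\cup\dots\cup L_n)\ \leq\ \max_{I\subset\{1,\dots,n\}} g(K(I)).$$
\end{theo}

For a compact surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. A properly embedded oriented surface $S\subset M$ is {\it norm minimizing} if it is incompressible and minimizes $\chi_-$ in its class in $H_2(M,\partial M)$.

\begin{theo}[Gabai {\cite[Corollary 2.4]{Ga}}]\label{theo:gabai}
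Let $M$ be a Haken $3$-manifold whose boundary is a non-empty union of tori. Let $S\subset M$ be a norm minimizing surface, and let $P$ be a component of $\partial M$ disjoint from $S$. Then, with at most one exception, $S$ remains norm minimizing in every Dehn filling of $M$ along $P$.
\end{theo}

This statement has no atoroidality hypothesis; it is used in this form in \cite{HL}, and the point is noted in \cite[\S1]{BT}. The next lemma restates it in terms of genus.

\begin{lem}\label{lem:gabai}
Let $K$ and $\Lambda$ be as above, with $K\cup\Lambda$ non-split, and let $c$ be an unknotted component of $\Lambda$. Let $K_s$ and $\Lambda_s$ be the images of $K$ and $\Lambda\setminus c$ under $1/s$-surgery on $c$. Then $g(K_s,\Lambda_s)\geq g(K,\Lambda)$ for all integers $s$, with at most one exception.
\end{lem}

\begin{proof}
We may assume that $h:=g(K,\Lambda)\geq 1$. The exterior $M$ of $K\cup\Lambda$ is irreducible and has at least two boundary tori, so it is Haken with incompressible boundary. Let $S\subset M$ be a Seifert surface for $K$ of genus $h$. It is incompressible, because $h$ is minimal.

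To see that $S$ is norm minimizing, let $F$ minimize $\chi_-$ in the class $[S]$. We may assume that $F$ has no disc or sphere components and that $\partial F$ is essential in $\partial M$. Join adjacent, oppositely oriented curves of $\partial F$ by annuli, until only one longitude of $K$ remains. This preserves $\chi(F)$ and creates no component with $\chi>0$. The component $F_0$ with boundary is a Seifert surface, so $\chi_-(F)\geq-\chi(F_0)\geq 2h-1=\chi_-(S)$.

Filling $M$ along $\partial\eta(c)$ with slope $1/s$ gives the exterior of $K_s\cup\Lambda_s$. Every Seifert surface for $K_s$ in this exterior represents $\pm[S]$, since a class is determined by its intersection numbers with the meridians. By Theorem \ref{theo:gabai}, for all but at most one $s$, each such surface has genus at least $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:genus}]
The discs are disjoint, so $D_j$ is a crossing disc for $K(I)$ whenever $j\notin I$. For disjoint sets $I,J\subset\{1,\dots,n\}$ put
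$$L_J:=\bigcup_{j\in J}L_j,\qquad h(I,J):=g(K(I),L_J).$$
Among the pairs that maximize $h$, choose one with $|J|$ least. Since $h(I,\emptyset)=g(K(I))$, it is enough to show that $J=\emptyset$.

Suppose that $j\in J$. The link $K(I)\cup L_J$ is non-split. Indeed, a splitting sphere would bound a ball that misses $K(I)$ and contains some components of $L_J$. Seifert surfaces can be isotoped off this ball in the complement of the other components, so we could shrink $J$ without changing $h$.

Now apply Lemma \ref{lem:gabai} with $c=L_j$ to the two values $s=0$ and $s=q_j$. It shows that one of
$$h(I,\,J\setminus\{j\}),\qquad h(I\cup\{j\},\,J\setminus\{j\})$$
is at least $h(I,J)$. This contradicts the choice of $(I,J)$.
\end{proof}

\section{Parallel crossing circles}

In this section we pass from $n$ crossing circles to one, and deduce Theorem \ref{theo:lower}. Note that $g=\max\{g(K),g(K')\}$ is positive when $K$ and $K'$ are not isotopic.

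\begin{pro}\label{pro:one}
Let $K$ and $K'$ be non-isotopic knots with $\ad$. Then there are a crossing circle $c$ with $K\cup c$ non-split, and integers $s,t$, such that $K_s$ and $K_t$ are isotopic to $K'$ and
$$n\leq(6g-3)\,(|s-t|+1).$$
\end{pro}

\begin{proof}
Take an $n$-collection that realizes the adjacency. No link $K\cup L_j$ is split, for otherwise $K(\{j\})$ would be isotopic to $K$.

By Theorem \ref{theo:genus}, $K$ has a Seifert surface $S$ of genus at most $g$ that misses every $L_j$. In general position, $S\cap D_j$ consists of some circles and one arc $\alpha_j$, which joins the two points of $K\cap D_j$. Shrink $D_j$ to a thin neighborhood of $\alpha_j$ in $D_j$. This changes none of the knots $K(I)$, and now $S\cap D_j=\alpha_j$.

Each $\alpha_j$ is essential in $S$. Indeed, if it cut off a disc, then $D_j$ would lie in the boundary sphere of a thickening of that disc. The rest of the sphere would be a disc bounded by $L_j$ and disjoint from $K$, so $K\cup L_j$ would be split.

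Disjoint essential arcs in $S$ fall into at most $6g-3$ parallelism classes. (A maximal family of non-parallel arcs cuts $S$ into hexagons; now count the Euler characteristic.) After renumbering, we may therefore assume that $\alpha_1,\dots,\alpha_m$ are parallel, where $n\leq(6g-3)m$. Then $D_1,\dots,D_m$ are parallel discs across one band of $S$, and twists along them add. So, with $c:=L_1$, we have $K(I)=K_r$ for $I\subset\{1,\dots,m\}$ and $r=\sum_{j\in I}q_j$.

Let $s$ be the sum of $q_1$ and the positive numbers among $q_2,\dots,q_m$, and let $t$ be the sum of $q_1$ and the negative ones. Both $K_s$ and $K_t$ are isotopic to $K'$, and $s-t=|q_2|+\dots+|q_m|\geq m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
Take $c,s,t$ as in Proposition \ref{pro:one}. Both $K_s$ and $K_t$ have genus $g(K')<g(K)\leq g(K,c)$. Lemma \ref{lem:gabai} with $\Lambda=c$ gives $s=t$, and so $n\leq 6g(K)-3$.
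\end{proof}

\section{Twisting and hyperbolic pieces}

\subsection{Twisting along one circle}
What remains to be proved is the following theorem.

\begin{theo}\label{theo:twist}
For every knot $K'$ there is a number $b(K')$ with the following property. Let $K\cup c$ be a non-split two-component link with $c$ unknotted and $\lk(K,c)=0$. If $K_s$ and $K_t$ are both isotopic to $K'$, then $|s-t|\leq b(K')$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:main} assuming Theorem \ref{theo:twist}]
The integers given by Proposition \ref{pro:one} satisfy $|s-t|\leq b(K')$. Hence $n\leq(6g-3)(b(K')+1)$.
\end{proof}

\subsection{Finding a hyperbolic piece}
We call a compact $3$-manifold {\it hyperbolic} if its interior has a complete hyperbolic metric of finite volume. The metric is unique by Mostow--Prasad rigidity, and the boundary consists of incompressible tori.

Let $N$ be the exterior of a knot or of a non-split link. By the theorems of Jaco--Shalen, Johannson and Thurston \cite{JS,Jo,Th}, there is a minimal family of disjoint incompressible tori, unique up to isotopy, that cuts $N$ into Seifert fibered and hyperbolic manifolds. We call these the {\it JSJ tori} and the {\it pieces} of $N$. We will use one standard consequence:

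\smallskip
\noindent$(*)$ {\it A hyperbolic submanifold $H\subset N$ whose boundary tori are incompressible in $N$ is isotopic to a piece.}
\smallskip

\noindent Indeed, $H$ contains no essential annulus or torus, so the JSJ tori can be isotoped off $H$. The piece that then contains $H$ is not Seifert fibered, as $\partial H$ would be vertical and $H$ would be Seifert fibered too. So that piece is hyperbolic, and $\partial H$ is parallel to its boundary.

The {\it winding number} of a knot in a solid torus $V$ is the absolute value of its class in $H_1(V)=\mathbb Z$. The winding number of a solid torus in $V$ is that of its core.

\begin{lem}\label{lem:piece}
Let $K\cup c$ be as in Theorem \ref{theo:twist}, let $N$ be its exterior, and let $U$ be the solid torus $S^3\setminus\inte\eta(c)$. There is a solid torus $V$ with $\eta(K)\subset V\subset U$ such that
\begin{enumerate}
\item $V$ has non-zero winding number in $U$;
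\item $\partial V$ is a boundary component of a hyperbolic piece $Q\subset V$ of $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Every torus in $S^3$ separates. Hence $\partial U$, the JSJ tori that separate $c$ from $K$, and $\partial\eta(K)$ bound nested submanifolds
$$U=V_0\supset V_1\supset\dots\supset V_k=\eta(K),$$
and any two consecutive tori lie in the boundary of a common piece.

Each $V_i$ is a solid torus. For $0<i<k$, the torus $\partial V_i$ compresses in $U$, because $\pi_1(U)=\mathbb Z$. It does not compress in $U\setminus\inte V_i\subset N$, so it compresses in $V_i$. As $V_i\subset S^3$, it follows that $V_i$ is a solid torus.

Let $p_i$ be the winding number of $V_{i+1}$ in $V_i$. Then
$$p_0\,p_1\cdots p_{k-1}=|\lk(K,c)|=0.$$
Take the first $i$ with $p_i=0$, and put $V:=V_i$ and $W:=V_{i+1}$. Then (1) holds. Let $Q$ be the piece between $\partial V$ and $\partial W$, and let $w$ be the core of $W$.

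Suppose that $Q$ is Seifert fibered. Then a vertical annulus $A\subset Q$ joins an essential curve $a\subset\partial V$ to an essential curve $a'\subset\partial W$. Since $p_i=0$, the curve $a'$ is null-homologous in $V$. So is $a$, which is therefore a meridian of $V$. Since $A$ misses $w$,
$$|\lk(a',w)|=|\lk(a,w)|=p_i=0,$$
and so $a'$ is a longitude of $W$. Thus $w$ is isotopic in $V$ to $a'$, and then along $A$ to the boundary of a meridian disc of $V$. It follows that $W$, and with it $K$, lies in a ball in $V$. This is impossible, as $K\cup c$ is non-split. Hence $Q$ is hyperbolic.
\end{proof}

\subsection{Lengths of slopes}
Let $Q$ be hyperbolic and let $T$ be a component of $\partial Q$. A cross-section of the cusp gives $T$ a flat metric, which we scale to have area one. The length $\ell_Q(\sigma)$ of a geodesic of slope $\sigma$ is the {\it normalized length} of $\sigma$. By rigidity, it is preserved by homeomorphisms. The intersection number $\Delta(\sigma,\sigma')$ of two slopes is the area of the parallelogram that they span in the universal cover of $T$. Therefore
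\begin{equation}\label{eq:area}
\Delta(\sigma,\sigma')\leq\ell_Q(\sigma)\,\ell_Q(\sigma').
\end{equation}

We use the Dehn filling theorem of Hodgson and Kerckhoff \cite{HK}, with the constants given by Futer, Purcell and Schleimer.

\begin{theo}[{\cite[Theorem 5.17 and Corollary 6.13]{FPS}}]\label{theo:HK}
Let $Q$ be an orientable hyperbolic $3$-manifold, and let $\sigma$ be a slope on one component of $\partial Q$ with $\ell_Q(\sigma)\geq 7.823$. Then the Dehn filling $Q(\sigma)$ is hyperbolic, and the core of the filling is isotopic to a closed geodesic of length less than
$$\frac{2\pi}{\ell_Q(\sigma)^2-28.78}.$$
\end{theo}

Let $X$ be the exterior of $K'$. Each JSJ torus $T$ of $X$ carries exactly one slope $\lambda_T$ that is null-homologous on the side of $T$ away from $K'$. For a hyperbolic piece $H$, let $\sys(H)>0$ be the length of its shortest closed geodesic.

\begin{defi}\label{defi:b}
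Let $b(K')$ be the largest of the finitely many numbers
$$62,\qquad 29+\frac{2\pi}{\sys(H)},\qquad \ell_H(\lambda_T)^2,$$
where $H$ runs over the hyperbolic pieces of $X$, and $T$ over the JSJ tori in $\partial H$.
\end{defi}

\subsection{The proof of Theorem \ref{theo:twist}}
Let $N$, $U$, $V$ and $Q$ be as in Lemma \ref{lem:piece}, and let $p\geq1$ be the winding number of $V$ in $U$. Let $\tau\colon U\to U$ be the full twist along a meridian disc for which $K_s=\tau^s(K)$. Let $\sigma_s$ be the slope on $\partial V$ that $\tau^s$ carries to the preferred longitude of $\tau^s(V)\subset S^3$.

Each application of $\tau$ changes the linking number of a longitude of $V$ with the core of $V$ by the same amount $\pm p^2$. Hence $\sigma_s=\sigma_0+sp^2\mu$, where $\mu$ is a suitably oriented meridian of $V$. By \eqref{eq:area},
$$|s-t|\ \leq\ p^2|s-t|\ =\ \Delta(\sigma_s,\sigma_t)\ \leq\ \ell_Q(\sigma_s)\,\ell_Q(\sigma_t).$$
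So the theorem follows from the next claim.

\smallskip
{\it Claim: If $K_s$ is isotopic to $K'$, then $\ell_Q(\sigma_s)^2\leq b(K')$.}
\smallskip

{\it Proof of Claim:} Identify $X$ with the exterior of $K_s$. Using $\tau^s$ to embed $V$, we have
$$X=\bigl(V\setminus\inte\eta(K)\bigr)\cup_{\partial V}Z,\qquad Z:=S^3\setminus\inte\tau^s(V),$$
and $\sigma_s$ is the slope that is null-homologous in $Z$. The rest of $V\setminus\inte\eta(K)$ is attached to $Q$ along JSJ tori of $N$, and these tori are incompressible in it.

\smallskip
{\it Case 1: $\tau^s(V)$ is knotted.} Then $\partial Z$ is incompressible in $Z$, so $\partial Q$ is incompressible in $X$. By $(*)$, $Q$ is a hyperbolic piece of $X$. Moreover $T=\partial V$ is a JSJ torus of $X$, and $\sigma_s=\lambda_T$. So $\ell_Q(\sigma_s)^2$ is one of the numbers in Definition \ref{defi:b}.

\smallskip
{\it Case 2: $\tau^s(V)$ is unknotted.} Then $Z$ is a solid torus with meridian $\sigma_s$, so $H:=Q\cup Z$ is the Dehn filling $Q(\sigma_s)$. We may assume that $\ell_Q(\sigma_s)^2>62>7.823^2$. By Theorem \ref{theo:HK}, $H$ is hyperbolic and
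$$\ell_Q(\sigma_s)^2<28.78+\frac{2\pi}{\sys(H)}.$$
The boundary of $H$ is incompressible both in $H$ and in the rest of $X$. By $(*)$, $H$ is a piece of $X$, so the right-hand side is less than $b(K')$.

This proves the claim and Theorem \ref{theo:twist}, and completes the proof of Theorem \ref{theo:main}. \qed

\begin{remark}\label{rem:CL}
Case 2 needs only a universal threshold for $\ell_Q(\sigma)$, beyond which $Q(\sigma)$ is hyperbolic and $\ell_Q(\sigma)$ is bounded in terms of $Q(\sigma)$. Maximal cusps have area bounded below, so the first property also follows from the $2\pi$ theorem and Thurston's hyperbolization theorem, and the second from the finiteness theorem of Cooper and Lackenby \cite[Theorem 4.1]{CL}. Thus, if one gives up the formula for $b(K')$, the proof uses only tools that already appear in \cite{KL}.
\end{remark}

\section{An application to nugatory crossings}

It is conjectured that a crossing circle is nugatory whenever $K_s$ is isotopic to $K$ for some $s\neq0$; see \cite{CDS} for a list of known cases. Corollary \ref{corol:nug} says that, for each knot, this can fail for only finitely many orders $s$, taken over all of its crossing circles.

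\begin{proof}[Proof of Corollary \ref{corol:nug}]
Twisting along a nugatory circle does not change the knot type. Conversely, let $c$ be a crossing circle such that $K_s$ is isotopic to $K=K_0$, with $|s|>b(K)$. By Theorem \ref{theo:twist}, applied with $K'=K$ and $t=0$, the link $K\cup c$ is split. The unknot $c$ then lies in a ball disjoint from $K$, and it bounds a disc in that ball.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} K. L. Baker and S. A. Taylor, {\it Dehn filling and the Thurston norm}, J. Differential Geom. {\bf 112} (2019), 391--409.

\bibitem{BHW} S. A. Bleiler, C. D. Hodgson and J. R. Weeks, {\it Cosmetic surgery on knots}, Geom. Topol. Monogr. {\bf 2} (1999), 23--34.

\bibitem{CDS} M. Campisi, B. Doleshal and E. Staron, {\it The $n$-adjacency graph for knots}, arXiv:2603.08597.

\bibitem{CL} D. Cooper and M. Lackenby, {\it Dehn surgery and negatively curved $3$-manifolds}, J. Differential Geom. {\bf 50} (1998), 591--624.

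\bibitem{FPS} D. Futer, J. S. Purcell and S. Schleimer, {\it Effective bilipschitz bounds on drilling and filling}, Geom. Topol. {\bf 26} (2022), 1077--1188.

\bibitem{Ga} D. Gabai, {\it Foliations and the topology of $3$-manifolds. II}, J. Differential Geom. {\bf 26} (1987), 461--478.

\bibitem{HK} C. D. Hodgson and S. P. Kerckhoff, {\it The shape of hyperbolic Dehn surgery space}, Geom. Topol. {\bf 12} (2008), 1033--1090.

\bibitem{HL} H. Howards and J. Luecke, {\it Strongly $n$-trivial knots}, Bull. London Math. Soc. {\bf 34} (2002), 431--437.

\bibitem{JS} W. Jaco and P. Shalen, {\it Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. {\bf 21} (1979), no. 220.

\bibitem{Jo} K. Johannson, {\it Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. {\bf 761}, Springer, 1979.

\bibitem{KL} E. Kalfagianni and X.-S. Lin, {\it Knot adjacency, genus and essential tori}, Pacific J. Math. {\bf 228} (2006), 251--275; arXiv:math/0403024.

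\bibitem{KLMWZ} A. Kotelskiy, T. Lidman, A. H. Moore, L. Watson and C. Zibrowius, {\it Cosmetic operations and Khovanov multicurves}, arXiv:2109.14049.

\bibitem{KMS} M. Kouno, K. Motegi and T. Shibuya, {\it Twisting and knot types}, J. Math. Soc. Japan {\bf 44} (1992), 199--216.

\bibitem{ST} M. Scharlemann and A. Thompson, {\it Link genus and the Conway moves}, Comment. Math. Helv. {\bf 64} (1989), 527--535.

\bibitem{Th} W. P. Thurston, {\it Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) {\bf 6} (1982), 357--381.

\end{thebibliography}

\end{document}
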